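\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\gap}{\operatorname{gap}}

\title{Kinetically constrained models with a positive spectral gap\\ need not converge to equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The East model on $\Z^d$ relaxes exponentially fast from every initial law that bootstrap percolation empties in a time with exponential tail. We show that this fails for general kinetically constrained models, even deep inside the ergodic phase. For every $d\ge2$ and every equilibrium density, we construct a model on $\Z^d$ with spectral gap at least $1/4$, and an ergodic initial law with exponential tail for the emptying time, from which a positive fraction of the sites is never updated. This initial law differs from equilibrium on a set of arbitrarily small density. We also show that on a nonamenable Cayley graph the same arrest can follow a quench between two Bernoulli measures, both in the interior of the ergodic phase.
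\end{abstract}

\section{Introduction}

In a kinetically constrained model (KCM), each site of a graph carries a spin 0 or 1. At rate 1 the spin is resampled, to 0 with probability $q$, provided that a prescribed pattern of zeros is present nearby. These models come from the physics of glasses; see \cite{RS,book}. The Bernoulli measure $\mu_q$ with density $q$ of zeros is always reversible, and the basic question out of equilibrium is for which initial laws the process converges to it.

There are two known obstructions, and both are read on \emph{bootstrap percolation}, the cellular automaton that sets to zero every site whose constraint is satisfied. First, a spin 1 that bootstrap percolation never empties is never updated. Second, the equilibrium dynamics may itself fail to relax. The threshold in $q$ for a positive spectral gap is the threshold for an exponential tail of the emptying time under $\mu_q$ \cite{CMRT,H}.

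All known convergence theorems are consistent with the idea that there is no other obstruction. For the East model on $\Z^d$, Mar\^ech\'e \cite{M}, following \cite{CMST,CFM}, proved exponential convergence at every density and from every initial law under which the emptying time has an exponential tail. For $q$ close to 1, she treated the supercritical models \cite{M2}. Hartarsky and F.~Toninelli \cite{HT} then treated all models, for $q$ close to 1 and Bernoulli initial laws in the ergodic phase, and they expect their theorem to hold for all $q$ in that phase. For oriented models in a box, linear mixing throughout the ergodic phase was recently proved by Chleboun \cite{C}, and cutoff for the North-East model by Lin and Smith \cite{LS}. Further results and open problems can be found in \cite[Chapter 7]{book} and \cite{MST}.

We show that there is a third obstruction, of a purely dynamical nature. Our first theorem says that the result of \cite{M} is false for general KCMs on $\Z^d$ with a positive gap, for every $d\ge2$ and every $q$. Convergence is not merely slow: a positive fraction of the sites is never updated. Our second theorem says that the extension expected in \cite{HT} is false if $\Z^d$ is replaced by a suitable Cayley graph, although the initial law is then Bernoulli. To our knowledge, these are the first examples of such an arrest in a KCM with a positive spectral gap. We do not settle the case of Bernoulli initial laws on $\Z^d$.

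The set of sites emptied by bootstrap percolation is conserved by the dynamics, so a KCM cannot become blocked in finite time. What happens in both examples is that relaxation itself builds obstacles. Each obstacle can be removed from its far end, but it is extended there before the removal has gone far. On $\Z^d$ we arrange this by an explicit construction. On the Cayley graph it is forced by a continuity argument.

Section \ref{sec:results} contains the definitions and the statements. The theorem on $\Z^d$ is proved in Section \ref{sec:lattice}, and the theorem on Bernoulli initial laws in Section \ref{sec:cayley}.

\section{Notations and results}\label{sec:results}

Let $\Gamma$ be a finitely generated group, for instance $\Z^d$. Its elements are the \emph{sites}, and a \emph{configuration} is an element of $\{0,1\}^\Gamma$. An \emph{update family} $\mathcal U$ is a finite collection of finite nonempty subsets of $\Gamma$ that do not contain the identity. The \emph{constraint} is satisfied at $x$ if there is $U\in\mathcal U$ such that all the sites of $xU$ (of $x+U$ in $\Z^d$) are at zero. We write $c_x$ for the indicator of this event. We will specify update families through their constraints. Indeed, a translation invariant condition comes from an update family as soon as it involves finitely many sites other than $x$, is preserved when ones are changed into zeros, and fails when all spins are 1.

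Fix $q\in(0,1)$. Independently for each site, a Poisson process of rate 1 gives its \emph{rings}, and each ring carries an independent \emph{coin}, equal to 0 with probability $q$ and to 1 otherwise. A ring at $x$ is an \emph{update} if the constraint at $x$ is satisfied, and the spin of $x$ is then replaced by the coin. We write $(\eta_t)_{t\ge0}$ for the process, $\PP_\nu$ and $\EE_\nu$ for its law and expectation when $\eta_0$ has law $\nu$, and $\tau_x$ for the time of the first update at $x$. The process is well defined because of the following fact.
\begin{itemize}
\item[(F)] Almost surely, there is no infinite sequence of rings whose times are bounded and strictly monotone and whose consecutive sites are at bounded distance.
\end{itemize}
It holds because the expected number of such sequences of length $j$ in $[0,t]$, starting at a given site, is at most $(Ct)^j/j!$.

For $r\in(0,1)$, let $\mu_r$ be the product measure under which each spin is 0 with probability $r$. A function is \emph{local} if it depends on finitely many spins. With $\Var_x$ the variance over the spin at $x$, the spectral gap at density $r$ is
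\[
\gap(r)=\inf_{f\text{ local, nonconstant}}\frac{\sum_x\mu_r(c_x\Var_xf)}{\Var_{\mu_r}(f)}.
\]

One step of bootstrap percolation sets to zero, simultaneously, all the sites at which the constraint is satisfied. Let $\beta_x$ be the number of steps after which $x$ is at zero. A probability measure $\nu$ on $\{0,1\}^{\Z^d}$ satisfies Condition $(\mathcal B)$ if
\[
(\mathcal B):\quad\exists\,a,A>0,\ \forall\,t\ge0,\quad \nu(\beta_0>t)\le Ae^{-at}.
\]

\begin{remark}
In the East model, $\beta_0$ is the $\ell^1$ distance from the origin to the nearest zero of $(-\mathbb N)^d$. Hence $(\mathcal B)$ is equivalent to Condition $(\mathcal C)$ of \cite{M}, under which both the distance to equilibrium and the persistence function decay exponentially. For a general update family, the densities $r$ for which $\mu_r$ satisfies $(\mathcal B)$ and those for which $\gap(r)>0$ have the same infimum \cite{H}.
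\end{remark}

\begin{theorem}\label{thm:lattice}
Let $d\ge2$ and $q\in(0,1)$. There is an update family on $\Z^d$ with $\gap(r)\ge1/4$ for all $r\in[q/2,1)$ and with the following property. For every $\delta>0$ there is a translation invariant ergodic measure $\nu$ such that:
\begin{enumerate}
\item $\nu$ satisfies $(\mathcal B)$;
\item $\nu$ and $\mu_q$ can be coupled so that each spin differs with probability at most $\delta$;
\item for the KCM of parameter $q$ we have $\PP_\nu(\tau_0=\infty)>0$, and there is a local function $f$ with
\[
\inf_{t\ge0}\big(\EE_\nu(f(\eta_t))-\mu_q(f)\big)>0.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
By the ergodic theorem, the sites that are never updated have a positive density almost surely. By $(\mathcal B)$, bootstrap percolation nevertheless empties the box $[-n,n]^d$ in $O(\log n)$ steps.
\end{remark}

The measure $\nu$ has long-range correlations. On a nonamenable graph these are not needed.

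\begin{theorem}\label{thm:cayley}
Let $\delta\in(0,1/2)$. There are a finitely generated group $\Gamma$, an update family on $\Gamma$ and densities $0<q'<q<1$ such that $\gap(r)>0$ for all $r\in[q'/2,1)$, and such that the KCM of parameter $q$ satisfies
\[
\PP_{\mu_{q'}}(\tau_x=\infty)\ge1-\delta\qquad\text{for all }x\in\Gamma.
\]
Moreover, there is a local function $f$ with $\inf_{t\ge0}\big(\EE_{\mu_{q'}}(f(\eta_t))-\mu_q(f)\big)>0$.
\end{theorem}

\begin{remark}
The group is the free product of a finite abelian group and a free group. Both update families are built for the purpose, and we make no claim on classical models such as the Fredrickson--Andersen ones. The theorems show that a proof of the statement expected in \cite{HT} would have to use more about the initial law than $(\mathcal B)$, and more about $\Z^d$ than its transitivity.
\end{remark}

\section{Proof of Theorem \ref{thm:lattice}}\label{sec:lattice}

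We work in $\Z^2$ until the last lines of the proof. We first define an auxiliary dynamics with site-dependent constraints, which lives on a random forest of thin strips (Section \ref{sec:network}). It has special vertices, the \emph{keys}, that bootstrap percolation empties quickly. We then prove that, along an infinite branch of the forest, the keys stay at one forever with positive probability (Section \ref{sec:keys}). Each key is protected first by a \emph{guard}, which resists for a time exponential in the width of the strip. Meanwhile a signal running along a \emph{wire} closes a \emph{wall}, and this wall is held in place by the wall of the next strip. Finally we encode this dynamics in a translation invariant update family (Section \ref{sec:encoding}) and check the assertions of the theorem (Section \ref{sec:end}).

Set $\varepsilon=2^{-120}/9$. By dominated convergence we can fix an integer $m$ such that, for an exponential variable $E$ of parameter 2,
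\begin{equation}\label{eq:phi}
\EE(\varphi(E))\le\varepsilon,\qquad\text{where }\varphi(s)=\Big(1-\frac{(1-q)(1-e^{-s})}{e}\Big)^m.
\end{equation}
For $k\ge k_0$, where $k_0$ is a large integer that is chosen last, set
\[
w_k=2^k,\qquad L_k=2^{w_k},\qquad T_k=L_{k+1}^{5/4},\qquad\sigma_k=k\bmod2\in\{0,1\}.
\]
Thus $L_{k+1}=L_k^2$ and $T_{k+2}=L_k^{10}$.

\subsection{Building an auxiliary network}\label{sec:network}

\paragraph{The forest.} Let $\xi_k$, $k\ge k_0$, be independent and uniform in $\Z/L_k\Z$. A \emph{$k$-line} is a set $\{(x,y)\in\Z^2:y=\sigma_kx+c\}$ with $c\equiv\xi_k\pmod{L_k}$. Its \emph{strip} consists of the points $(n,\sigma_kn+c+i)$ with $n\in\Z$ and $0\le i<w_k$. We call such a point the \emph{position} $(n,i)$ of the strip, and we say that it lies in column $n$ and row $i$ and has \emph{level} $k$. A $k$-line is \emph{kept} if its strip meets no strip of a $j$-line with $j>k$ and $\sigma_j=\sigma_k$. Kept strips with the same slope are therefore disjoint.

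A $k$-line meets the $(k+1)$-lines at abscissas that form an arithmetic progression with difference $L_{k+1}$. We cut its strip just after each of them. This gives \emph{segments} of $L_{k+1}$ columns, and we divide each segment into \emph{blocks} of $8w_k$ consecutive columns. Let $x$ be the last column of a segment $S$, and consider the $(k+1)$-line met there. The \emph{parent} of $S$ is the segment of this line that contains column $x+1$, and this column of the parent is the \emph{entry} of $S$. The \emph{successors} of a position $(n,i)$ of $S$ are the positions $(n+1,i')$ with $|i'-i|\le2$. They are taken in $S$ if $n<x$. If $n=x$, they are taken in the parent when its line is kept, and there are none otherwise.

A segment of level $k$ is \emph{regular} if its line is kept and its entry has, in the parent, at least $L_{k+1}^{3/2}$ columns before it and at least $8w_{k+1}$ columns after it. A \emph{chain} is a sequence $(S_k)_{k\ge k_0}$ of regular segments such that $S_k$ has level $k$ and parent $S_{k+1}$. Let $\mathcal A$ be the event that $(0,0)$ belongs to the first segment of a chain.

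\begin{lemma}\label{lem:chain}
If $k_0$ is large, $\mathcal A$ has positive probability.
\end{lemma}

\begin{proof}
Condition on $\xi_{k_0}=0$. Let $S_{k_0}$ be the segment of level $k_0$ that contains $(0,0)$, and let $S_{k+1}$ be the parent of $S_k$. The line of $S_k$ is determined by $\xi_{k_0},\dots,\xi_k$, so it fails to be kept with probability at most $\sum_{j>k}2w_j/L_j$. The entry of $S_k$ is determined by $\xi_{k_0},\dots,\xi_{k+1}$, and $\xi_{k+2}$ makes its rank among the $L_{k+2}$ columns of $S_{k+1}$ uniform. So $S_k$ fails to be regular with probability at most
\[
\sum_{j>k}\frac{2w_j}{L_j}+\frac{L_{k+1}^{3/2}+8w_{k+1}}{L_{k+1}^2}.
\]
The sum of these bounds over $k\ge k_0$ is less than $1/2$ for large $k_0$.
\end{proof}

\paragraph{The network.} We put a few \emph{vertices} at each position $z=(n,i)$ of a kept strip. Each vertex has a spin, its own rings and coins, and a finite set of \emph{inputs}. In the \emph{network dynamics}, a ring at a vertex is an update when all its inputs are at zero. In the following list, $w$ is the width of the strip.
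\begin{itemize}
\item There is one \emph{wire} vertex $s(z)$. We order the positions of a segment column by column from left to right, going alternately up and down the columns. The first wire vertex of the segment has no input, and the input of any other one is the preceding one.
\item There is a set $W(z)$ of $m$ vertices, the \emph{wall} at $z$. Their inputs are $s(z)$ and all the vertices of $W(z')$, for all successors $z'$ of $z$.
\item There is a set $G(z)$ of $m$ vertices, the \emph{guard} at $z$. Their inputs are all the vertices of $G(z')$, for the successors $z'$ of $z$ that lie in the block of $z$.
\item If $n$ is the first column of a block, there is a \emph{gate} $g(n,i)$. The inputs of $g(n,0)$ are $G(n,0)\cup W(n,0)$. For $i\ge1$, those of $g(n,i)$ are $\{g(n,i-1)\}\cup W(n,i)$.
\item There is a \emph{key} $\kappa(n,i)$, with a single input. If $n$ is the first column of a block, this input is $g(n,w-1)$ when $i=w-1$, and $\kappa(n,i+1)$ when $i<w-1$. In the other columns it is $\kappa(n-1,i)$.
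\end{itemize}
Initially the vertices of the walls are at zero and all other vertices are at one. A wall or a guard is \emph{open} if its $m$ vertices are at zero, and \emph{closed} otherwise.

Bootstrap percolation in this network empties the guards of a block in $8w$ steps, from right to left. Since the walls are open, it empties the gates in $w$ more steps, and then the keys. Hence
\begin{equation}\label{eq:keys}
\text{every key of level $k$ is emptied within $18w_k$ steps.}
\end{equation}

\subsection{Proving that the keys of a chain stay at one}\label{sec:keys}

In this section a chain $(S_k)_{k\ge k_0}$ is fixed. All the inputs of its vertices belong to the chain.

\begin{proposition}\label{prop:keys}
If $k_0$ is large, then with probability at least $1/2$ all the keys of the chain stay at one forever in the network dynamics.
\end{proposition}

We need a percolation lemma. A \emph{path} is a sequence of positions, each a successor of the previous one. A \emph{corridor} is a finite sequence of consecutive columns that begins with a block, where the last column of $S_k$ is followed by its entry. The \emph{width} $w$ of the corridor is the width of its first block. If some positions are declared \emph{bad}, we say that the corridor is \emph{good} when:
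\begin{itemize}
\item[(a)] some path without bad positions joins its first column to its last column;
\item[(b)] every path across its first $w+1$ columns can be continued, from one of its positions, to the last column of the corridor through positions that are not bad.
\end{itemize}

\begin{lemma}\label{lem:corridor}
Consider a corridor of width $w$ with $\ell$ columns, a random set of bad positions, and an event $\Omega$. Suppose that $\PP(\Omega,\ \text{all of $A$ is bad})\le\varepsilon^{|A|}$ for every set $A$ of positions of the corridor. Then $\PP(\Omega,\ \text{the corridor is not good})\le6\ell\,2^{-15w}$.
\end{lemma}

\begin{proof}
Number the columns $0,\dots,\ell-1$, and declare that the pairs $(n,i)$ which are not positions are not bad. Let $\psi:\{0,\dots,\ell-1\}\to\Z$ have increments in $\{-1,0,1\}$. We claim that, on $\Omega$ and outside an event of probability $2\ell\,2^{-15w}$, there is a function $Q$ with increments in $\{-2,\dots,2\}$ such that $\psi\le Q<\psi+w/8$ and no $(n,Q(n))$ is bad.

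We use the argument of \cite{DDGHS}. Consider walks on the pairs $(n,h)$ with $0\le n<\ell$ and $h\ge0$ that start at height $h=0$. A step to $(n\pm1,h-1)$ is always allowed, and a step to $(n,h+1)$ is allowed if $(n,\psi(n)+h)$ is bad. If height $w/8$ can be reached, it is reached by a self-avoiding walk with $u\ge w/8$ upward steps and at most $2u$ steps in all. On $\Omega$, this has probability at most
\[
\ell\sum_{u\ge w/8}(9\varepsilon)^u\le2\ell\,2^{-15w}.
\]
Otherwise, let $F(n)<w/8$ be the largest height that can be reached in column $n$. Then $F$ has increments in $\{-1,0,1\}$, and $Q=\psi+F$ proves the claim.

We apply the claim to three functions. The function $\psi=0$ gives (a). The other two are
\[
\psi^-(n)=\min(n-w/8,\,w/2),\qquad\psi^+(n)=\max(w-n,\,w/4),
\]
and they give $Q^-$ and $Q^+$. We have $Q^-<w$ and $Q^+\ge0$ everywhere, and $0\le Q^+(n)<Q^-(n)<w$ for $n\ge w$. Let $P(n)$ be the row in column $n$ of a path as in (b). Then $Q^-(0)<P(0)<Q^+(0)$, whereas $P(w)<Q^-(w)$ or $P(w)>Q^+(w)$.

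In the first case, let $n<w$ be the last column with $Q^-(n)\le P(n)$. Then
\[
-2\le P(n+1)-P(n)<Q^-(n+1)-P(n)\le Q^-(n+1)-Q^-(n)\le2,
\]
and $0\le Q^-<w$ in all the columns after $n$. So $Q^-$ continues the path from $(n,P(n))$. In the second case the same argument applies to $Q^+$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:keys}]
\emph{The wires.} Let $h(z)$ be the first time at which $s(z)$ is at zero. Let $E(z)$ be the time elapsed from $h(z)$ until the next ring at $s(z)$ or at the following wire vertex of the segment, if there is one. During $[h(z),h(z)+E(z))$, the vertex $s(z)$ is at zero and no later wire vertex of the segment has ever been at zero. By the strong Markov property, the $E(z)$ are independent exponential variables of parameter 2, or of parameter 1 for the last position of a segment.

Let $\Omega_k$ be the event that $h(z)+E(z)\le T_k$ for all $z\in S_k$, and $h(z')>T_k$ for all $z'$ in the entry of $S_k$. The wire of $S_k$ is an East chain on $w_kL_{k+1}$ sites whose first site is unconstrained. Its spectral gap is at least some $\gamma=\gamma(q)>0$, whatever its length \cite{AD,CMRT}. A stationary reversible chain with gap at least $\gamma$ avoids a set of measure $q$ up to time $t$ with probability at most $e^{-q\gamma t}$ \cite[Chapter 3]{AF}. Moreover, each $h(z')$ above is at least the sum of $L_{k+1}^{3/2}$ independent exponential variables of parameter 2. Hence, for large $k_0$,
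\begin{equation}\label{eq:wires}
\PP(\Omega_k^c)\le(1-q)^{-w_kL_{k+1}}e^{-q\gamma T_k/2}+e^{-T_k/2}+e^{T_k}(2/3)^{L_{k+1}^{3/2}}\le\frac1{L_k}.
\end{equation}

\emph{Walls and guards at a fixed time.} Fix $k$ and an integer $t\ge T_{k+1}$. Call a position bad if its wall is open at some moment of $[t,t+1]$. Let $z\in S_k\cup S_{k+1}$, and condition on all rings and coins except those of $W(z)$. This determines the times at which the inputs of $W(z)$ are all at zero, because these inputs depend only on the wires and on the walls further to the right. On $\Omega_k\cap\Omega_{k+1}$, these times include the interval $[h(z),h(z)+E(z))\subset[0,t]$. Indeed, the walls at the successors of $z$ have not yet been updated at that point.

A vertex of $W(z)$ is then at one throughout $[t,t+1]$ if it rings in that interval, if the coin of its last update before $t$ is 1, and if it does not ring in $[t,t+1]$. The $m$ vertices are conditionally independent, so $z$ is bad with conditional probability at most $\varphi(E(z))$. Given $A\subset S_k\cup S_{k+1}$, we apply this to a leftmost position of $A$, which has no influence on the other ones, and we iterate. With \eqref{eq:phi}, this yields
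\begin{equation}\label{eq:walls}
\PP(\Omega_k\cap\Omega_{k+1},\ \text{all of $A$ is bad})\le\EE\Big(\prod_{z\in A}\varphi(E(z))\Big)\le\varepsilon^{|A|}.
\end{equation}
Now define bad positions with guards instead of walls. The vertices of the guards start at one, so the same argument gives the bound $(1-(1-q)/e)^{m|A|}\le\varepsilon^{|A|}$, for all $t\ge0$ and with no condition on the wires.

\emph{The good event.} Let $C_k$ be the corridor that goes from the first column of $S_k$ to the last column of $S_{k+1}$. Let $C_k'$ be the corridor that starts with the last block of $S_k$ and has the same end. Let $\mathcal G$ be the event that, for all $k\ge k_0$:
\begin{itemize}
\item every block of $S_k$ is good for the guards, at every integer time $t\le T_{k+2}$;
\item $C_k$ and $C_k'$ are good for the walls, at every integer time $t\in[T_{k+1},T_{k+2}]$.
\end{itemize}
At level $k$ this involves at most $2L_k^{10}$ times, and corridors of width $w_k$ and of total length at most $5L_k^4$. By Lemma \ref{lem:corridor}, \eqref{eq:wires} and \eqref{eq:walls}, for large $k_0$,
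\[
\PP(\mathcal G^c)\le\sum_{k\ge k_0}\big(L_k^{-1}+2L_k^{10}\cdot30L_k^4\cdot L_k^{-15}\big)\le\frac12.
\]

\emph{Closed paths persist.} Say that a path is closed if all its walls are closed. Suppose that a corridor is good for the walls at all integer times of $[t_1,t_2]$, where $t_1,t_2$ are integers. Suppose also that at time $t_1$ a closed path starts at some position $v$ and crosses the first block of the corridor. We claim that at every time of $[t_1,t_2]$ a closed path joins $v$ to the last column of the corridor.

At time $t_1$ this follows from (b). A wall with a closed successor cannot be updated, so an update can only open the last position of a closed path. What remains of the path still crosses the first $w+1$ columns of the corridor, and (b) again continues it to the last column. Only finitely many rings are involved, so the claim follows. The same statement holds for the guards of a block.

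\emph{Conclusion.} Assume that $\mathcal G$ occurs, and consider a block of $S_k$ with first column $n$. At time 0 the guards of its row 0 form a closed path. So $G(n,0)$ stays closed until time $T_{k+2}$, and until then all the gates of the block stay at one.

At time $T_{k+2}$, property (a) for $C_k$ gives a closed path of walls from some position $v=(n,i)$ to the last column of $S_{k+1}$. Since $S_k$ is regular, this path crosses the last block of $S_{k+1}$. By the claim for $C'_{k+1}$, a closed path joins $v$ to the last column of $S_{k+2}$ at all times of $[T_{k+2},T_{k+3}]$. Continuing with $C'_{k+2},C'_{k+3},\dots$, we see that $W(v)$ is closed at all times after $T_{k+2}$. Therefore the gate $g(n,i)$ stays at one forever. So do the gates above it, and hence all the keys of the block.
\end{proof}

\subsection{Encoding the network in an update family}\label{sec:encoding}

The network will be written in the initial configuration by means of patterns of zeros that the constraint can read. Update families have been tailored in a similar spirit to encode combinatorial problems \cite{HM}. Here the patterns must in addition be impossible to forge by the surrounding sites, over which we have no control.

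A position of a kept strip of slope $\sigma$, located at the point $(x,y)$, is given the \emph{address} $(x,u)=(x,2y+\sigma)$. Distinct positions have distinct addresses. We number the vertices of each position by \emph{slots} in $\{1,\dots,2m+3\}$, with the key in slot 1. The inputs of a vertex have addresses within distance 1 in $x$ and 7 in $u$. The \emph{type} of a position is the list of its slots together with, for each slot, the relative addresses and the slots of its inputs. We number the possible types $1,\dots,\Lambda$, where $\Lambda$ depends only on $m$.

Fix an even integer $R\ge4\Lambda+8m+16$ so large that
\begin{equation}\label{eq:R}
4(61R+1)^2(1-q/2)^{R/2-1}\le1.
\end{equation}
The \emph{zone} of the address $(x,u)$ is the set of sites $(x,8Ru+j)$ with $-4R<j\le4R$, and $j$ is the \emph{height} of the site. The zones tile $\Z^2$. A zone is \emph{used} if its address is that of a position, and it then inherits the level and the type of this position. A \emph{run} is a set of $R/2$ vertically consecutive sites that are all at one.

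\paragraph{The initial configuration.} In the unused zones, the spins are sampled from $\mu_q$. A used zone of type $\lambda$ is filled as follows, with $a_\lambda=R-\lambda$.
\begin{itemize}
\item The site of height $2s$ is identified with the vertex of slot $s$, if there is one, and receives its initial spin.
\item The sites of heights $-a_\lambda-1,-a_\lambda$ and $a_\lambda,a_\lambda+1$ are at zero. These two pairs are the \emph{markers}.
\item The sites of even height $j$ with $|j|\ge R+2$ are at zero.
\item All other sites are at one. In particular, the heights $-R/2,\dots,-1$ form a run.
\end{itemize}

\paragraph{The constraint.} The \emph{window} of a site $(x,y)$ is $\{x+1\}\times[y-30R,y+30R]$. The constraint is satisfied at a site if one of the following conditions holds.
\begin{itemize}
\item[(R0)] Its window contains no run.
\item[(R1)] There are a type $\lambda$ and a slot $s$ of $\lambda$ with this property: if the site were the vertex of slot $s$ in a zone of type $\lambda$, then the four marker sites of that zone and all the inputs of that vertex would be at zero.
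\item[(R2)] There are a type $\lambda$ and an integer $j\ne2$ with $|j|<a_\lambda$ with this property: if the site had height $j$ in a zone of type $\lambda$, then the four marker sites and the key of that zone would be at zero.
\end{itemize}
Conditions (R1) and (R2) only ask for zeros at prescribed relative locations. So this constraint is translation invariant and defines an update family, which depends only on $q$.

\begin{lemma}\label{lem:encoding}
Fix a chain, and run the KCM and the network dynamics with the same rings and coins at the vertices. Almost surely on the event of Proposition \ref{prop:keys}, the two dynamics agree on the vertices of the chain, and the other sites of its zones are never updated.
\end{lemma}

\begin{proof}
Call a used zone \emph{intact} if its key is at one and its sites other than vertices have their initial spins. For a zone $Z$ of the chain, at position $(n,i)$, let $Z^+$ be the zone of the successor $(n+1,i)$. We determine the constraint on $Z$ when $Z$ and $Z^+$ are intact.

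The addresses of $Z$ and $Z^+$ differ by 1 in $x$ and by at most 3 in $u$. So the run at heights $-R/2,\dots,-1$ of $Z^+$ lies in the window of every site of $Z$, and (R0) fails on $Z$.

The markers are the only pairs of vertically adjacent zeros contained in $Z$. Suppose that a site of $Z$ satisfies (R1) or (R2) for some type $\lambda'$. Then there is a pair of adjacent zeros below it and another one above it, and the two pairs fit in an interval of $2R+1$ sites. Since $Z$ has $8R$ sites, one of these pairs lies in $Z$. It is thus a marker, at heights in $[-R,R]$. The other pair is then at heights in $[-3R,3R]$, so it is the other marker. It follows that $\lambda'$ is the type of $Z$ and that the site has the height supposed by the rule. As the key is at one, (R2) fails. Therefore the constraint holds at a site of $Z$ if and only if this site is a vertex whose inputs are all at zero.

On the event of Proposition \ref{prop:keys}, extend the network dynamics to the zones of the chain by keeping the other spins fixed. In this process all these zones are intact at all times. By the above, if a ring in one of them is an update for one dynamics and not for the other, then the two configurations already differ at some site of these zones within distance $100R$. This requires an earlier ring of the same kind at that site. By (F), no such ring exists.
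\end{proof}

\subsection{Ending the proof of Theorem \ref{thm:lattice}}\label{sec:end}

The spectral gap comes from the following version of the constrained Poincar\'e inequality of Martinelli and Toninelli \cite{MT}. We include a short proof, since we will also use it on another graph.

\begin{lemma}\label{lem:poincare}
Let $\pi$ be a product probability measure whose coordinates take finitely many values and are indexed by a countable totally ordered set. For each index $v$, let $\chi_v$ be an indicator that depends only on the coordinates in a finite set $\Delta_v\subset\{u:u>v\}$. Suppose that each index belongs to at most $D$ of the sets $\Delta_v$, that $\pi(\chi_v=0)\le\alpha$ for all $v$, and that $4\alpha(D+1)\le1$. Then every local $f$ satisfies
\[
\Var_\pi(f)\le4\sum_v\pi(\chi_v\Var_vf).
\]
\end{lemma}

\begin{proof}
Let $\pi_B$ denote integration over the coordinates in $B$, and let $\|\cdot\|$ be the norm of $L^2(\pi)$. Let $f=\sum_Sf_S$ be the Hoeffding decomposition: the $f_S$ are orthogonal, $f_S$ depends only on the coordinates in $S$, and $\pi_uf_S=0$ for $u\in S$. Set $h_v=f-\pi_vf$ and $g_v=\pi_{\{u>v\}\setminus\Delta_v}h_v$. Then
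\[
\pi_{\{u>v\}}h_v=\pi_{\{u>v\}}(\chi_vh_v)+\pi_{\{u>v\}}((1-\chi_v)g_v),
\]
and the Cauchy--Schwarz inequality gives
\[
\|\pi_{\{u>v\}}h_v\|^2\le2\pi(\chi_v\Var_vf)+2\alpha\|g_v\|^2.
\]
The left side equals $\sum_{\max S=v}\|f_S\|^2$, so its sum over $v$ is $\Var_\pi(f)$. Next, $\|g_v\|^2$ is the sum of $\|f_S\|^2$ over the sets $S\ni v$ with $S\cap\{u>v\}\subset\Delta_v$. For such a set, $\max S\in\{v\}\cup\Delta_v$. Each $S$ is thus counted at most $D+1$ times, and $2\alpha\sum_v\|g_v\|^2\le\Var_\pi(f)/2$.
\end{proof}

\paragraph{The gap.} We apply Lemma \ref{lem:poincare} to $\mu_r$ with $r\ge q/2$, to the lexicographic order, and to the indicators of (R0). We can take $D=61R$ and $\alpha=61R(1-q/2)^{R/2}$. By \eqref{eq:R}, and since (R0) implies the constraint, $\gap(r)\ge1/4$.

\paragraph{The measure $\nu$.} The translations of the forest act on the sequence $(\xi_k)$ and preserve its law. By Lemma \ref{lem:chain}, this law has an ergodic component $\rho$ with $\rho(\mathcal A)>0$. The unit vertical translation adds 1 to every $\xi_k$, so each $\xi_k$ is still uniform under $\rho$.

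We sample $(\xi_k)$ from $\rho$ and build the configuration of Section \ref{sec:encoding}. Its law is invariant and ergodic under $\Z\times16R\Z$, since the unused zones are filled with independent spins. We then translate it vertically by an independent uniform element of $\{0,\dots,16R-1\}$, and call $\nu$ the resulting law. It is invariant and ergodic under $\Z^2$. A given zone is used and of level $k$ with probability at most $w_k/L_k$. This gives assertion 2 when $k_0$ is large.

\paragraph{Condition $(\mathcal B)$.} Thanks to (R1), bootstrap percolation empties the vertices at least as fast as in the network. By \eqref{eq:keys} and (R2), after $18w_k+1$ steps a zone of level $k$ and type $\lambda$ is at zero at all heights $|j|\le a_\lambda+1$. It then contains no run. Its sites of heights $4R$ and $-4R+2$ are at zero, so from then on a run can meet it only in its lowest site.

Let $t$ be a large integer, and let $k$ be maximal with $18w_k+1\le t$. Then $w_k\ge(t-1)/36$. The box $[1,t]\times[-30Rt,30Rt]$ meets at most $10t^2$ zones. One of them has level larger than $k$ with probability at most
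\[
10t^2\sum_{j>k}w_j/L_j\le10t^2\,2^{-w_k}.
\]
Suppose that this does not happen and that $\beta_0>2t$. After $2t-1$ steps the window of the origin contains a run. So after $2t-2$ steps the window of the lowest site of this run contains a run, and so on. We obtain runs in the columns $1,\dots,t$ of the box, all of them present after $t$ steps. The lowest $R/2-1$ sites of each of these runs lie in unused zones and are initially at one. By \eqref{eq:R}, such runs exist with probability at most $(61R(1-q)^{R/2-1})^t\le2^{-t}$. This proves assertion 1.

\paragraph{The arrest.} With positive probability, the origin has a height in $[-R/2,-1]$ in a zone $Z$ of a chain. By Proposition \ref{prop:keys} and Lemma \ref{lem:encoding}, there is then $\theta>0$ such that with probability at least $\theta$ the origin is never updated and the runs of $Z,Z^+,(Z^+)^+,\dots$ persist forever.

Let $f_n$ be the indicator of the event that there are runs in the columns $0,\dots,n$, the first containing the origin and each of the others lying in the window of the lowest site of the previous one. Then $\EE_\nu(f_n(\eta_t))\ge\theta$ for all $t$ and $n$, whereas $\mu_q(f_n)\le R\,2^{-n}$ by \eqref{eq:R}. A large $n$ gives assertion 3.

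For $d\ge3$, we use the same constraint in every plane parallel to the first two coordinate axes, and we put independent samples of $\nu$ in these planes. Lemma \ref{lem:poincare} applies as before, and the other assertions follow from the planar case. \qed

\section{Proof of Theorem \ref{thm:cayley}}\label{sec:cayley}

The sites will be grouped into finite cells arranged in a tree. A cell is typically open under both $\mu_{q'}$ and $\mu_q$, but a cell that relaxes only partially tends to close, and a closed cell blocks its parents. If many cells had time to relax, infinite paths of closed cells would appear in finite time, which is impossible. As for the oriented models on trees of \cite{MTtrees}, the independence of the subtrees is essential.

\subsection{Defining the model and bounding its gap}

Let $n$ be a large even integer. The notation $o(1)$ refers to $n\to\infty$ and is uniform in time. Set
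\[
q=n^{-4},\quad q'=n^{-13},\quad N=n^6,\quad M=n^{21},\quad H=\Z/N\Z\times\Z/M\Z.
\]
Let $\Gamma$ be the free product of $H$ with the free group on three letters $a,b,c$. The \emph{cells} are the cosets $xH$. Each cell is a union of $M$ \emph{rows}, the cosets of $\Z/N\Z\times\{0\}$. A row is a cycle, in which $x$ is adjacent to $x\cdot(\pm1,0)$.

For $\ell\in\{a,b,c\}$, the \emph{$\ell$-children} of a cell $V$ are the $|H|$ cells $y\ell H$, $y\in V$. Each cell is an $\ell$-child of exactly $|H|$ cells. By the normal form theorem for free products, joining each cell to its children produces a tree.

A row is \emph{marked} if it has two adjacent zeros. It is \emph{live} if it is marked or has at least three zeros, and \emph{empty} if all its sites are at zero. A cell is \emph{open} if it has a marked row, and \emph{closed} otherwise. For $r\ge q'/2$,
\begin{equation}\label{eq:closed}
\mu_r(V\text{ is closed})\le(1-r^2)^{MN/2}\le e^{-n/8}.
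\end{equation}

The constraint is satisfied at a site $x$ of a cell $V$ if all the $a$-children of $V$ are open and, in addition, one of the following conditions holds:
\begin{itemize}
\item[(I)] the row of $x$ is live when the spin of $x$ is set to 1;
\item[(II)] all the $b$-children of $V$ are open, and some $c$-child of $V$ has an empty row.
\end{itemize}
This defines an update family on $\Gamma$.

We check that $\gap(r)>0$ for $r\in[q'/2,1)$. Let $\chi_V$ be the indicator of the event that all the children of $V$, and all the $a$-children of its $c$-children, are open. The homomorphism $\Gamma\to\Z$ that sends $a,b,c$ to 1 and $H$ to 0 allows us to order the cells totally so that children come after their parents. By \eqref{eq:closed}, Lemma \ref{lem:poincare} applies for large $n$, with the cells as coordinates, $D=4|H|^2$ and $\alpha=De^{-n/8}$. Since the variance over a cell is at most the sum of the mean variances over its sites, we obtain
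\begin{equation}\label{eq:cells}
\Var_{\mu_r}(f)\le4\sum_V\sum_{x\in V}\mu_r(\chi_V\Var_xf).
\end{equation}
When $\chi_V=1$, any $x\in V$ can be flipped by at most $2N+1$ allowed moves. We take a marked row of a $c$-child and empty it using (I), without touching a pair of adjacent zeros. We then flip $x$ using (II), and restore the row.

These moves take place in the finite set $W_V$ formed by $V$ and its $c$-children. By the Cauchy--Schwarz inequality along the sequence of moves,
\[
\mu_r(\chi_V\Var_xf)\le C(n,r)\sum_{y\in W_V}\mu_r(c_y\Var_yf).
\]
Each site belongs to $|H|+1$ of the sets $W_V$, so \eqref{eq:cells} gives $\gap(r)>0$.

\subsection{Proving that most sites are never updated}

From now on the KCM has parameter $q$ and starts from $\mu_{q'}$. The evolution of a cell is determined by the initial spins, rings and coins of the cell and of its descendants. In particular, the children of a cell evolve independently and with the same law.

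The first lemma shows that relaxation through (I) removes the marks. Consider a single row in which a ring is an update exactly when (I) holds. If it is live it stays live, and otherwise it never changes.

\begin{lemma}\label{lem:row}
For large $n$, from any live state and at any time $s\ge n$, this row is marked with probability at most $2n^{-2}$.
\end{lemma}

\begin{proof}
By the Markov property we may take $s=n$. Call an integer $i$ \emph{favourable} if at time $i$ the row has three zeros, or two adjacent zeros, none of which rings during $(i,i+1]$. Given the past, this has probability at least $e^{-3}$. If $i$ is favourable, all the rings of $(i,i+1]$ are updates.

Let $\mathcal E$ be the event that, for each $i\in\{0,\dots,n-1\}$, at least three sites ring exactly once in $(i,i+1]$, with coin 0, and do not ring in $(i+1,i+2]$. For each $i$ the number of such sites is binomial with mean $Nqe^{-2}=n^2e^{-2}$, so $\PP(\mathcal E^c)\le e^{-n}$. On $\mathcal E$, if $i<n$ is favourable then so is $i+1$.

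Hence, outside an event of probability $e^{-n}+(1-e^{-3})^{n/2}+Ne^{-n/2}\le n^{-2}$, all the rings of $(n/2,n]$ are updates and every site rings in this interval. Each spin at time $n$ then equals its last coin. Two adjacent last coins are 0 with probability at most $Nq^2=n^{-2}$.
\end{proof}

The second lemma shows that closed cells always remain rare.

\begin{lemma}\label{lem:rare}
For large $n$ and all $t\ge0$, a given cell is closed at time $t$ with probability less than $\delta/4$.
\end{lemma}

\begin{proof}
A \emph{closed path} is now a sequence of closed cells, each an $a$-child of the previous one. By \eqref{eq:closed} and since $|H|e^{-n/8}<1$, there is almost surely no infinite closed path at time 0. So an infinite closed path at time $t$ must contain a cell that was updated at some time $s\le t$. The next cell of the path was open at time $s$, hence it was updated during $(s,t]$. Iterating contradicts (F). Thus there is almost surely no infinite closed path at time $t$.

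Let $\theta_j$ be the probability that a closed path of $j$ cells starts from a given cell at time $t$. The $a$-children are independent, so
\[
\theta_{j+1}\ge\theta_1-(1-\theta_j)^{|H|}.
\]
If $\theta_1\ge\delta/4$, then for large $n$ this gives $\theta_j\ge\delta/8$ for all $j$, by induction. An infinite closed path would then exist with positive probability.
\end{proof}

Fix a cell $V$. Let $Y^a(t)$ be the total time in $[0,t]$ during which all its $a$-children are open, and define $Y^b(t)$ in the same way. These two processes are independent and have the same law. Let $\mathcal D_t$ be the event that (II) holds at some ring of $V$ before time $t$. We claim that
\begin{equation}\label{eq:default}
\PP(\mathcal D_t,\ Y^b(t)\le2n)=o(1).
\end{equation}
Given the evolution of the strict descendants of its cell, a row is a time-inhomogeneous Markov chain that is reversible for $\mu_q$. The density of its law with respect to $\mu_q$ is initially at most $(1-q)^{-N}$, so it satisfies this bound at all times. A given row is therefore empty at a given time with probability at most $(2q)^N$. The $b$-children, the $c$-children and the rings of $V$ are independent. Hence the expected number of rings of $V$ at times $s$ at which (II) holds and $Y^b(s)\le2n$ is at most $|H|\cdot2n\cdot|H|M(2q)^N$. This proves \eqref{eq:default}.

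Outside $\mathcal D_t$, the cell $V$ evolves up to time $t$ as if (II) were removed from its constraint. In this modified dynamics, given the strict descendants of $V$, each row follows the chain of Lemma \ref{lem:row} for a time $Y^a(t)$. Only rows that are initially live can become marked, and their expected number is at most $M(Nq'^2+N^3q'^3)=n+1$. So if $Y^a(t)\ge n$, the modified cell is open at time $t$ with conditional probability at most $2(n+1)n^{-2}$. Together with \eqref{eq:default}, this gives
\begin{equation}\label{eq:lower}
\PP(V\text{ is closed at time }t)\ge\PP(Y^a(t)\ge n)\,\PP(Y^b(t)\le2n)-o(1).
\end{equation}

Let $\phi$ be equal to 0 on $[0,n]$, to 1 on $[2n,\infty)$, and affine in between. Set $u(t)=\EE(\phi(Y^a(t)))$. This function is continuous and $u(0)=0$. The right side of \eqref{eq:lower} is at least $u(t)(1-u(t))-o(1)$. If we had $u(t)=\delta/2$, it would be at least $3\delta/8-o(1)$, which contradicts Lemma \ref{lem:rare} for large $n$. Therefore $u(t)<\delta/2$ for all $t$, and
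\[
\PP(Y^b(t)\le2n)\ge1-\delta/2\qquad\text{for all }t.
\]
By \eqref{eq:default}, with probability at least $1-\delta/2-o(1)$, condition (II) never holds at a ring of $V$.

The row of a given site $x\in V$ has no zero at time 0 with probability at least $1-Nq'=1-n^{-7}$. When both events occur, no site of this row is ever updated. For large $n$ this has probability at least $1-\delta$. Finally, let $f$ be the indicator of the event that this row has no zero. Then $\EE_{\mu_{q'}}(f(\eta_t))\ge1-\delta$ for all $t$, whereas $\mu_q(f)=(1-q)^N\le e^{-n^2}$. \qed

\begin{remark}
The recursion in Lemma \ref{lem:rare} has no analogue on $\Z^d$, where a set of open cells of arbitrarily small density can cut all closed paths. This is why the argument does not decide the case of Bernoulli initial laws on $\Z^d$.
\end{remark}

\end{document}
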